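\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[sc]{mathpazo}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{\textbf{Finite memory and exact payoff control\\ in discounted repeated games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zero-determinant strategies allow one player to impose a linear relationship on the expected payoffs of a repeated game. For a single constraint, it is known which relationships can be enforced and that two memory states suffice. We solve the corresponding problems for arbitrary payoff regions. Our main result is that, for every strategy and every increase in the discount factor, some finite automaton has a payoff region contained in that of the original strategy. No approximation is involved. With just two constraints, the increase can be necessary and the number of states can be unbounded. We then characterize the convex regions that are enforceable at some discount factor below one, using a stage-game operator whose iteration stops after a number of steps fixed by the dimension. Enforceability of semialgebraic convex regions is therefore decidable, and the minimum discount factor is computable. The same arguments give an exact folk theorem. In every finite $n$-player game with public monitoring, the payoffs attained by a perfect public equilibrium at some discount factor, boundary points included, form a semialgebraic set obtained in $n+1$ steps. With public randomization, every equilibrium payoff is attained by a finite-state equilibrium at every larger discount factor.
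\end{abstract}

\section{Introduction}
A player who commits to a strategy in a repeated game leaves her opponent with a region of possible expected payoffs. That region determines what the opponent can gain by adapting, so a theory of unilateral control should say where a player can confine it and how complicated her behavior must be.

Press and Dyson \cite{PD} discovered that, in the prisoner's dilemma, the region can be confined to a line. Their ``zero-determinant'' strategies were later studied in discounted games \cite{HTS} and generalized to ``autocratic'' strategies \cite{MH}. Dimou and McAvoy \cite{DM} recently settled the case of one scalar constraint. They determined when it is enforceable, computed the minimum discount factor, and showed that a strategy built from two mixed actions is as powerful as any other. Ueda \cite{Ueda} proved a related universality theorem for pure strategies in undiscounted games with deterministic state transitions.

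These arguments track one number, the amount by which the player must still correct the accumulated payoff. This number ranges over an interval, whose two endpoints supply the two mixed actions. A player may, however, want to fix several payoffs at once, or to keep them in a region with curved boundary. The outstanding correction then ranges over a convex set that can have infinitely many extreme points, and two questions reopen:
\begin{itemize}
\item Which payoff regions can a sufficiently patient player enforce exactly?
\item Does she ever need infinite memory to do so?
\end{itemize}

Existing theory gives approximate answers. Blackwell \cite{Bl} characterized the convex sets that long-run averages can approach, and Lehrer and Solan \cite{LS} showed that automata can approach their neighborhoods. For discounted vector payoffs, Kamble, Loiseau, and Walrand \cite{KLW} describe the optimal guarantees by a set-valued fixed point and approximate them with finite-state controllers. Approximation does not decide exact enforcement. Tit-for-tat, for instance, equalizes payoffs in the prisoner's dilemma in the limit, yet no strategy does so at any discount factor below one \cite{DM}.

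We answer both questions for every finite game. Theorem~\ref{thm:memory} shows that any set enforceable at discount factor $\lambda$ is enforceable by a finite automaton at every $\mu>\lambda$. Thus, for a given target, infinite memory is useful at no more than one discount factor, and an example shows that this exception occurs. Theorem~\ref{thm:recursion} characterizes enforceability by finitely many applications of an operator that involves neither histories nor a discount factor. For undiscounted games, Theorem~\ref{thm:bounded} shows that bounded cumulative error is equivalent to a lexicographic form of Blackwell's condition.

These results also concern equilibria, because supporting an equilibrium payoff is an enforcement problem for a fictitious player. Abreu, Pearce, and Stacchetti \cite{APS} describe equilibrium payoffs at a fixed discount factor through an infinite iteration. Their limit as players become patient was characterized by Fudenberg and Levine \cite{FL} and, without a dimensionality assumption, by Fudenberg, Levine, and Takahashi \cite{FLT}. The latter also give a sufficient condition for first-best payoffs to be attained exactly. Theorem~\ref{thm:folk} gives a necessary and sufficient condition for any payoff to be attained exactly, and it supplies finite-state equilibria. Earlier results on automata give approximate equilibria \cite{KS}, approximate interior payoffs \cite{AMPP}, or use a payoff set with finitely many vertices \cite{Stahl}, as arises for two players with pure strategies and perfect monitoring \cite{AS}.

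We borrow self-generation from \cite{APS}, the use of small balls from \cite{FLM,FL}, and the passage to affine subspaces from \cite{FLT}. What makes the results exact is an induction on faces. A promised payoff either stays in its current face of a convex set, where additional patience leaves room for a finite construction, or moves to a face of larger dimension, which has already been treated.

Section~\ref{sec:background} sets up the model and the auxiliary results. Section~\ref{sec:main} proves the three theorems on enforcement, and Section~\ref{sec:properties} treats computation. Section~\ref{sec:applications} shows that the theorems are sharp and applies them to imperfect monitoring and to equilibria.

\section{Background and auxiliary results}\label{sec:background}

\subsection{Repeated games and payoff regions}
Players $X$ and $Y$ simultaneously choose actions $a^t\in S_X$ and $y^t\in S_Y$ in rounds $t=0,1,\dots$. The action sets are finite, and past actions are observed. Fix $\varphi:S_X\times S_Y\to\R^d$, extended linearly to mixed actions, and put $M=\max\|\varphi\|$. The coordinates of $\varphi$ may be the players' payoffs or any other functions of the actions. Discount factors lie in $(0,1)$. For behavioral strategies $\sigma_X$ and $\sigma_Y$, let
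\[
\Pi_\lambda(\sigma_X,\sigma_Y)=\E\Big[(1-\lambda)\sum_{t\geqslant0}\lambda^t\varphi(a^t,y^t)\Big].
\]
The \emph{payoff region} $R_\lambda(\sigma_X)$ is the set of these vectors as $\sigma_Y$ varies. It is compact, by continuity in the product topology, and convex, by Kuhn's theorem.

\begin{definition}
A strategy $\sigma_X$ is $(C,\lambda)$-autocratic if $R_\lambda(\sigma_X)\subseteq C$. A set $C\subseteq\R^d$ is $\lambda$-enforceable if such a strategy exists. It is enforceable if it is $\lambda$-enforceable for some $\lambda<1$, and then $\lambda_{\min}$ is the infimum of these $\lambda$.
\end{definition}

The setting of \cite{DM} is $d=1$ and $C=\{0\}$. Every closed convex target reduces to a closed convex cone, at the cost of one coordinate. Indeed, we may intersect $C$ with $\conv\varphi(S_X\times S_Y)$ and assume that it is compact and non-empty. We then replace $\varphi$ by $(\varphi,1)$ and $C$ by
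\begin{equation}\label{eq:cone}
K=\{(rc,r): r\geqslant0,\ c\in C\}.
\end{equation}

\subsection{Finite-state strategies}
A \emph{finite-state strategy} has a finite set of states, an initial distribution, and a mixed action for each state. After each round, the next state is drawn from a distribution determined by the current state and the two actions. By Kuhn's theorem, this is equivalent to a behavioral strategy.

Our constructions use only the state and $Y$'s action in the update. Player $X$ can then carry the distribution of the state from round to round and play the average mixed action. With two states, this gives the two-point reactive learning strategies of \cite{DM}.

\subsection{Correction schemes and self-generation}
Let $S$ be a finite set of outcomes, and let $\Gamma$ be a set of maps $\xi:S\to\R^d$, which we call \emph{schemes}. If the vector $w$ has been promised and $z$ is credited in the current round, then the promise for the next round must be
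\[
T_\lambda(w,z)=\frac{w-(1-\lambda)z}{\lambda}.
\]
This is a vector form of the next-round correction condition of \cite{MH,DM}.

\begin{definition}
A scheme $\xi$ \emph{generates} $w$ on $W$ at $\lambda$ if $T_\lambda(w,\xi(s))\in W$ for all $s\in S$. A compact convex set $W$ is \emph{$\lambda$-self-generating} if each of its extreme points is generated on $W$ at $\lambda$ by a scheme in $\Gamma$. We write $\cE(\Gamma)$ for the union of all $\lambda$-self-generating sets, over all $\lambda\in(0,1)$.
\end{definition}

These notions are unchanged if the same vector is subtracted from all promises and all values of all schemes. We use this to put a given point at the origin. For $\lambda\leqslant\mu<1$, write
\[
\theta=\frac{1-\mu}{1-\lambda},\qquad \kappa=\frac\lambda\mu .
\]
Then $1-\theta+\theta\lambda=\mu$, and direct substitution gives
\begin{equation}\label{eq:master}
T_\mu(w,z)=\frac{w-\theta e+\theta\lambda\, T_\lambda(e,z)}{\mu},
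\qquad\text{so that}\qquad
T_\mu(\theta e,z)=\theta\kappa\, T_\lambda(e,z).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $W$ be $\lambda$-self-generating, and let $\lambda\leqslant\mu<1$.
\begin{enumerate}
\item[(a)] $W$ is $\mu$-self-generating.
\item[(b)] If $\theta\leqslant1/(d+1)$, then every point of $W$ is generated on $W$ at $\mu$.
\end{enumerate}
Moreover, any finite subset of $\cE(\Gamma)$ lies in a single self-generating set.
\end{lemma}
\begin{proof}
Write $w\in W$ as a convex combination of extreme points. Suppose that one of them, $e$, has weight at least $\theta$, and let $\xi$ generate $e$ at $\lambda$. The first identity in \eqref{eq:master} expresses $T_\mu(w,\xi(s))$ as a convex combination of points of $W$. Taking $w=e$ proves (a), and Carath\'eodory's theorem gives (b). For the last claim, use (a) to choose a common discount factor and take the convex hull of finitely many self-generating sets. Each extreme point of the hull is extreme in one of them.
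\end{proof}

Part (a) is the monotonicity argument of \cite{APS}. Part (b) uses the device of Sorin \cite{Sorin} for dispensing with lotteries; see also \cite{FM91}.

For a closed convex cone $K\subseteq\R^d$, the schemes relevant to $X$ have $S=S_Y$ and form the set
\[
\Gamma_K=\big\{\xi:\ \text{for some }\tau\in\Delta(S_X),\ \ \varphi(\tau,y)-\xi(y)\in K\text{ for all }y\in S_Y\big\}.
\]

\begin{lemma}\label{lem:automaton}
Suppose that $w$ lies in a polytope that is $\lambda$-self-generating for $\Gamma_K$. Then there are a finite-state strategy $\sigma_X$ and a polytope $P$ with $R_\lambda(\sigma_X)\subseteq P\subseteq w+K$.
\end{lemma}
\begin{proof}
Take the vertices as states, and draw the initial state $v^0$ with mean $w$. At a vertex $v$, let $\xi$ generate $v$, and play a mixed action $\tau$ witnessing $\xi\in\Gamma_K$. After observing $y$, draw a new vertex with mean $T_\lambda(v,\xi(y))$. Conditioning on the past, on $v^t$, and on $y^t$ gives
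\[
\E\big[(1-\lambda)\varphi(a^t,y^t)+\lambda v^{t+1}-v^t\big]\in K.
\]
Multiplying by $\lambda^t$ and summing shows that the expected discounted payoff lies in $w+K$. This remains true if $Y$ observes the states. In that case $Y$ faces a finite Markov decision process. Her possible payoff vectors form a linear image $P$ of the polytope of discounted state--action frequencies, and $P$ contains $R_\lambda(\sigma_X)$.
\end{proof}

\subsection{Induction on faces}
Each point $w$ of a convex set $W\subseteq\R^d$ lies in the relative interior of a unique face $F$. We call $\dim F$ the \emph{rank} of $w$ in $W$. A face that meets the relative interior of $F$ contains $F$, and a strictly larger face has strictly larger dimension \cite[\S18]{Rock}. Consequently:
\begin{itemize}
\item[$(\ast)$] A convex combination of points of $W$ that gives positive weight both to a relative interior point of $F$ and to a point outside $F$ has rank greater than $\dim F$.
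\end{itemize}

\begin{lemma}\label{lem:assembly}
Let $W$ be convex, possibly unbounded, and let $\mu\in(0,1)$. Suppose that every $w\in W$ lies in a polytope $P_w$ with the following property. For each vertex $v$ of $P_w$, there is $\xi\in\Gamma$ such that each $T_\mu(v,\xi(s))$ either lies in $P_w$ or is a point of $W$ of greater rank than $w$. Then every point of $W$ lies in a $\mu$-self-generating polytope.
\end{lemma}
\begin{proof}
Use downward induction on the rank of $w$. The vertices of $P_w$ produce finitely many points of greater rank, and none if $w$ has maximal rank. Each lies in a $\mu$-self-generating polytope. The convex hull of these polytopes and $P_w$ is $\mu$-self-generating, since each of its vertices is a vertex of one of the pieces.
\end{proof}

\section{Autocratic strategies with finite memory}\label{sec:main}

\subsection{Enforcing payoff regions with finitely many states}
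The second identity in \eqref{eq:master} shows how extra patience helps. If promises are scaled by $\theta$, then their continuations are scaled by the smaller factor $\theta\kappa$. For a compact set, there is room for a polytope between these two scales.

\begin{proposition}\label{prop:compact}
Let $\Gamma$ be arbitrary and let $\lambda<\mu<1$. Every point of a $\lambda$-self-generating set lies in a $\mu$-self-generating polytope.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:assembly} for the given set $W$. Translate so that $w=0$, and let $F$ be the face with $0$ in its relative interior. Then $F$ contains a ball about $0$ in its span, of some radius $\rho>0$. Let $Q$ be the convex hull of a finite $(1-\kappa)\rho$-net of the extreme points of $F$. On unit vectors of the span, the support functions satisfy $h_Q\geqslant h_F-(1-\kappa)\rho\geqslant\kappa h_F$. Hence $\kappa F\subseteq Q$.

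Set $P_0=\theta Q$. A vertex of $P_0$ has the form $\theta e$, with $e$ extreme in $W$. Let $\xi$ generate $e$ at $\lambda$, and write $c_s=T_\lambda(e,\xi(s))$. By \eqref{eq:master}, $T_\mu(\theta e,\xi(s))=\theta\kappa c_s$. If $c_s\in F$, this point lies in $P_0$. Otherwise it has greater rank than $0$, by $(\ast)$.
\end{proof}

For a general cone $K$, the set of promises that $X$ can keep is unbounded, and its faces need not admit such an approximation. We need a second argument. Let $\mathcal H_Y$ be the set of finite sequences of $Y$'s actions. Let $G_\lambda$ be the set of $w\in\R^d$ for which some plan $\tau:\mathcal H_Y\to\Delta(S_X)$ satisfies
\begin{equation}\label{eq:G}
(1-\lambda)\sum_{t\geqslant0}\lambda^t\varphi\big(\tau[y^0,\dots,y^{t-1}],y^t\big)\in w+K
\qquad\text{for every sequence }(y^t).
\end{equation}
If $K$ is $\lambda$-enforceable, then $0\in G_\lambda$. As in \cite{DM}, we let $\tau[h]$ be the distribution of $X$'s action after $Y$ has played the fixed sequence $h$. Three further properties follow directly from \eqref{eq:G}:
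\begin{enumerate}
\item[(i)] $G_\lambda$ is convex.
\item[(ii)] For each $e\in G_\lambda$, there is $\tau\in\Delta(S_X)$ with $T_\lambda(e,\varphi(\tau,y))\in G_\lambda$ for all $y$.
\item[(iii)] Each $e\in G_\lambda$ is within distance $M$ of $-K$.
\end{enumerate}

\begin{proposition}\label{prop:cone}
Let $\lambda<\mu<1$. Every point of $G_\lambda$ lies in a polytope that is $\mu$-self-generating for $\Gamma_K$.
\end{proposition}

The idea is to follow the original promises, restarting with probability $1-\kappa$ in each round. Old promises then carry little weight. If an old promise can remain in its face forever, then all but a bounded part of it is slack, which we can discard. If it cannot, then it has only finitely many descendants in that face, and we can keep them all.

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:assembly} at $w\in G_\lambda$. Replacing $\varphi$ by $\varphi-w$, and redefining $M$, we may assume that $w=0$. Let $F$ be the face of $G_\lambda$ with $0$ in its relative interior, and let $L$ be its span. Choose finitely many points of $F$, called \emph{roots}, whose convex hull contains the ball of some radius $\rho>0$ about $0$ in $L$.

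\emph{Step 1: trees of promises.} From each root, grow a tree in which every node $\nu$ has one child $\nu y$ for each $y\in S_Y$. Label each root by itself. Using (ii), attach to every node a promise $e(\nu)\in G_\lambda$ and a mixed action $\tau(\nu)$ such that
\[
e(\nu)=(1-\lambda)\varphi(\tau(\nu),y)+\lambda e(\nu y)\qquad\text{for all }y.
\]
Call a node \emph{internal} if its promise and those of all its ancestors lie in $F$. Call an internal node \emph{persistent} if it has infinitely many internal descendants. We claim that, for persistent $\nu$,
\begin{equation}\label{eq:split}
e(\nu)=b(\nu)-k(\nu),\qquad b(\nu)\in L,\quad\|b(\nu)\|\leqslant M,\quad k(\nu)\in K.
\end{equation}
By K\"onig's lemma, there is an infinite internal path $\nu_0=\nu$, $\nu_{t+1}=\nu_ty^t$. Along it,
\[
e(\nu)=(1-\lambda)\sum_{j<t}\lambda^j\varphi(\tau(\nu_j),y^j)+\lambda^te(\nu_t).
\]
The first term converges to a vector $b(\nu)$ of norm at most $M$, so the second term converges as well. Its limit lies in $L$, because the path is internal, and in $-K$, by (iii). This proves \eqref{eq:split}.

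\emph{Step 2: the polytope.} Choose $J\geqslant1$ with $\kappa^JM\leqslant(1-\kappa)\rho$. Delete every persistent node of depth $J$, together with its descendants, and let $\mathcal N$ be the set of remaining internal nodes. This set is finite and contains the roots. Let $\mathcal M$ be the polytope of probability distributions on $\mathcal N$ that give mass at most $\kappa^j$ to depth $j$, for every $j\geqslant0$. For $m\in\mathcal M$, set
\[
v(m)=\theta\sum_\nu m(\nu)e(\nu),\qquad \tau(m)=\sum_\nu m(\nu)\tau(\nu).
\]
Then $P_0=v(\mathcal M)$ is a polytope containing $0$.

\emph{Step 3: the schemes.} Fix $m\in\mathcal M$. We define $\xi(y)$ for each $y$, using $\tau(m)$ as the witness for $\xi\in\Gamma_K$. By \eqref{eq:master},
\begin{equation}\label{eq:child}
T_\mu\big(v(m),\varphi(\tau(m),y)\big)=\theta\kappa\sum_\nu m(\nu)e(\nu y).
\end{equation}
If $e(\nu y)\notin F$ for some $\nu$ in the support of $m$, then \eqref{eq:child} is a point of $G_\lambda$ of greater rank than $0$, by $(\ast)$. In this case take $\xi(y)=\varphi(\tau(m),y)$.

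Otherwise, all of these children are internal. Let $D$ consist of the nodes $\nu$ in the support of $m$ with $\nu y\notin\mathcal N$. For $\nu\in D$, the child $\nu y$ is persistent and has depth $J$. Thus $m(D)\leqslant\kappa^{J-1}$, and the vector
\[
\beta=\kappa\sum_{\nu\in D}m(\nu)b(\nu y)\in L
\]
has norm at most $(1-\kappa)\rho$. Put $m'(\nu y)=\kappa m(\nu)$ for the nodes $\nu\notin D$ in the support of $m$. The remaining mass $r$ is at least $1-\kappa$, so we can distribute it over the roots with barycenter $\beta/r$. This defines $m'\in\mathcal M$. By \eqref{eq:split}, the right side of \eqref{eq:child} equals $v(m')-k$, where
\[
k=\theta\kappa\sum_{\nu\in D}m(\nu)k(\nu y)\in K.
\]
Take $\xi(y)=\varphi(\tau(m),y)-\mu k/(1-\mu)$. Then $T_\mu(v(m),\xi(y))=v(m')\in P_0$.

In both cases $\varphi(\tau(m),y)-\xi(y)\in K$, so $\xi\in\Gamma_K$ and Lemma~\ref{lem:assembly} applies.
\end{proof}

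Our main result follows.

\begin{theorem}\label{thm:memory}
Let $\sigma_X$ be any strategy, and let $0<\lambda<\mu<1$. There are a finite-state strategy $\sigma_X'$ and a polytope $P$ such that
\[
R_\mu(\sigma_X')\subseteq P\subseteq R_\lambda(\sigma_X).
\]
In particular, every enforceable set contains an enforceable polytope, and it is enforced by a finite-state strategy at every discount factor above its $\lambda_{\min}$.
\end{theorem}
\begin{proof}
Apply \eqref{eq:cone} to the compact convex set $C=R_\lambda(\sigma_X)$. The resulting cone $K$ is $\lambda$-enforceable, so $0\in G_\lambda$. Proposition~\ref{prop:cone} and Lemma~\ref{lem:automaton} give a finite-state strategy whose region at $\mu$ lies in a polytope inside $K$, with last coordinate equal to one. Dropping that coordinate gives $P$.
\end{proof}

\subsection{Which regions are enforceable}
We now describe $\cE(\Gamma)$ without reference to the repeated game. For $U\subseteq\R^d$ and a linear subspace $L$, let $\operatorname{int}_LU$ be the set of $u$ such that $u+l\in U$ for all sufficiently small $l\in L$.

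\begin{definition}\label{def:psi}
A point $w$ belongs to $\Psi(U)$ if there is a linear subspace $L\subseteq\R^d$ with the following property. For every $p\in L$, there is $\xi\in\Gamma$ such that each $s\in S$ satisfies at least one of these conditions:
\begin{enumerate}
\item[] \emph{(stay)}\quad $\xi(s)-w\in L$, and $\ip p{\xi(s)-w}>0$ if $p\neq0$;
\item[] \emph{(exit)}\quad $w+\varepsilon(w-\xi(s))\in\operatorname{int}_LU$ for some $\varepsilon>0$.
\end{enumerate}
\end{definition}

An outcome must either push the promise back toward $w$ within $w+L$, or send it toward points already known to be enforceable. With $L=\R^d$ and $U=\emptyset$, this is the strict form of the half-space conditions in \cite{Bl,FL}. The exits account for boundary points. Since $\Psi$ is monotone, the iterates $\Psi^j(\emptyset)$ increase with $j$.

\begin{theorem}\label{thm:recursion}
For every set of schemes $\Gamma$ with values in $\R^d$,
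\[
\cE(\Gamma)=\Psi^{d+1}(\emptyset).
\]
\end{theorem}
\begin{proof}
\emph{Necessity.} Let $W$ be $\lambda$-self-generating. We show by downward induction on $j$ that a point $w$ of rank $j$ in $W$ belongs to $\Psi^{d+1-j}(\emptyset)$. Translate so that $w=0$. Let $F$ be the face with $0$ in its relative interior, and let $L$ be its span. By induction, $U=\Psi^{d-j}(\emptyset)$ contains all points of $W$ of rank greater than $j$.

Given $p\in L$, choose an extreme point $e$ of $F$ that maximizes $\ip p\cdot$ on $F$. Let $\xi$ generate $e$, so that
\[
\xi(s)=\frac{e-\lambda c_s}{1-\lambda},\qquad c_s\in W.
\]
If $c_s\in F$, then $\xi(s)\in L$ and $\ip p{\xi(s)}\geqslant\ip pe$, which is positive when $p\neq0$. Thus $s$ stays. If $c_s\notin F$, take $\varepsilon=t(1-\lambda)/\lambda$ with $t>0$ small. For $l\in L$,
\[
-\varepsilon\xi(s)+l=tc_s+(1-t)\,\frac{l-te/\lambda}{1-t}.
\]
When $t$ and $l$ are small, the last fraction lies in the relative interior of $F$. By $(\ast)$, the displayed point lies in $U$, so $s$ exits.

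\emph{Sufficiency.} It is enough to show that $U\subseteq\cE(\Gamma)$ implies $\Psi(U)\subseteq\cE(\Gamma)$. Translate so that the point in question is $0$, and let $L$ be as in Definition~\ref{def:psi}. Suppose first that $L\neq\{0\}$. The stay condition is open in $p$, and the exit condition does not involve $p$. By compactness of the unit sphere in $L$, there are $\gamma>0$ and finitely many schemes, with each outcome of each scheme labeled ``stay'' or ``exit,'' such that:
\begin{itemize}
\item every exit outcome satisfies the exit condition;
\item for each unit vector $p\in L$, one of the schemes has $\xi(s)\in L$ and $\ip p{\xi(s)}\geqslant\gamma$ at all of its stay outcomes.
\end{itemize}

For each of the finitely many exits $(\xi,s)$, fix its $\varepsilon$ and a polytope in $U$ that is a neighborhood of $-\varepsilon\xi(s)$ along $L$. By Lemma~\ref{lem:basic}, all of these polytopes lie in one self-generating set $W'$, which we take to be empty if there are no exits. Let $B$ be the closed ball of radius $r$ about $0$ in $L$. Choose $r\leqslant\gamma/2$ so small that $-\varepsilon\xi(s)+(1+\varepsilon)B\subseteq W'$ for every exit.

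We claim that $\conv(B\cup W')$ is $\lambda$-self-generating for $\lambda$ close to one. By Lemma~\ref{lem:basic}(a), we need only consider extreme points $e=rp$ of $B$. Use the scheme chosen for $p$, and write $\eta=(1-\lambda)/\lambda$, so that $T_\lambda(e,\xi(s))=e+\eta(e-\xi(s))$. At a stay outcome, this point lies in $L$ and
\[
\|e+\eta(e-\xi(s))\|^2\leqslant r^2-\eta r\gamma+\eta^2\|e-\xi(s)\|^2\leqslant r^2
\]
for small $\eta$, uniformly in $p$. At an exit with $\varepsilon\geqslant\eta$, it lies on the segment from $e$ to $(1+\varepsilon)e-\varepsilon\xi(s)\in W'$. This proves the claim.

If $L=\{0\}$, use $B=\{0\}$ and the scheme given for $p=0$. Stay outcomes have $\xi(s)=0$, and exits are handled as above.
\end{proof}

\begin{corollary}\label{cor:enforceable}
A closed convex cone $K\subseteq\R^d$ is enforceable if and only if $0\in\Psi^{d+1}(\emptyset)$ for $\Gamma=\Gamma_K$. Through \eqref{eq:cone}, this characterizes all enforceable closed convex sets.
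\end{corollary}
\begin{proof}
If $K$ is enforceable, then $0\in\cE(\Gamma_K)$ by Proposition~\ref{prop:cone}. The converse follows from Proposition~\ref{prop:compact} and Lemma~\ref{lem:automaton}. Now apply Theorem~\ref{thm:recursion}.
\end{proof}

\subsection{Infinite-horizon (undiscounted) games}
Without discounting, a natural form of exact control is that the expected cumulative value of $\varphi$ remain bounded \cite{Ueda}. Given an ordered basis $p_1,\dots,p_d$ of $\R^d$, write $z\succeq0$ if $z=0$ or the first nonzero term of $\ip{p_1}z,\dots,\ip{p_d}z$ is positive.

\begin{theorem}\label{thm:bounded}
The following are equivalent:
\begin{enumerate}
\item[(a)] some strategy of $X$ keeps $\sum_{j<t}\E[\varphi(a^j,y^j)]$ bounded, uniformly in $t$ and $\sigma_Y$;
\item[(b)] for every ordered basis, there is $\tau\in\Delta(S_X)$ with $\varphi(\tau,y)\succeq0$ for all $y\in S_Y$;
\item[(c)] some finite-state strategy has the property in (a).
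\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). Let $Z$ be the closure of the set of expected partial sums against fixed sequences of $Y$'s actions. It is compact. By compactness of $\Delta(S_X)$, each $z\in Z$ admits $\tau$ with $z+\varphi(\tau,y)\in Z$ for all $y$. Taking the lexicographic minimum of $Z$ gives (b).

Assume (b). We first find a finite set $\mathcal A\subseteq\Delta(S_X)$ such that each $p\in\R^d$ admits $\tau\in\mathcal A$ with $\ip p{\varphi(\tau,y)}\geqslant0$ for all $y$. If there is none, then the sets
\[
N_\tau=\bigcup_{y}\{p:\ip p{\varphi(\tau,y)}<0\}
\]
have the finite intersection property, so they all belong to an ultrafilter $\mathcal U$ on $\R^d$. Let $H$ consist of the vectors $z$ with $\{p:\ip pz\geqslant0\}\in\mathcal U$. Then $H$ is a convex cone with $H\cup(-H)=\R^d$. Each $N_\tau$ is a finite union, so each $\tau$ admits $y$ with $\varphi(\tau,y)\notin H$.

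Such a cone contains $\{z:z\succeq0\}$ for some ordered basis. This is clear if $H$ is the whole space. Otherwise $H$ lies in a half-space $\{\ip{p_1}\cdot\geqslant0\}$ and, since $H\cup(-H)=\R^d$, contains its interior. We then continue by induction in $p_1^\perp$. This contradicts (b), so $\mathcal A$ exists.

Now consider the polytope
\[
Z=\sum_{\tau\in\mathcal A}\ \sum_{y\in S_Y}\big[-\varphi(\tau,y),\varphi(\tau,y)\big].
\]
A vertex $z$ is the unique maximizer of some $\ip p\cdot$. In the sum representing $z$, each nonzero generator $g$ therefore has coefficient $\operatorname{sign}\ip pg\neq0$. Choose $\tau\in\mathcal A$ for this $p$. Each nonzero $\varphi(\tau,y)$ has coefficient $+1$, so $z-\varphi(\tau,y)\in Z$ for all $y$. Use the vertices as states. At $z$, play $\tau$ and move to a vertex with mean $z-\varphi(\tau,y)$. The expected partial sum is then $\E[z^0-z^t]$, which is bounded. Thus (c) holds, and (c) clearly implies (a).
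\end{proof}

The existence of $\mathcal A$ is a version of the ``piecewise'' property that Sandomirskiy \cite{San} showed to be sufficient for bounded values in almost-fair games with incomplete information. Lexicographic half-spaces are used for energy games with finitely many moves in \cite{JLS}.

\begin{example}
Condition (b) is strictly stronger than approachability of the origin. Let $S_Y=\{-1,1\}$, and give $X$ four actions with values $(y,y)$, $(-y,y)$, $(-1,1)$, and $(-1,-1)$. Against a mixed action with mean $\bar y\geqslant0$, mixing the first and fourth in the ratio $1:\bar y$ gives zero. For $\bar y<0$, mix the second and third in the ratio $1:|\bar y|$. Hence the origin is approachable \cite{Bl}. However, only the equal mixture of the first two actions keeps the first coordinate non-negative for both values of $y$. That mixture yields $(0,-1)$ against $y=-1$, so (b) fails for the standard basis.
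\end{example}

\section{Properties of enforceable regions}\label{sec:properties}
We use the Tarski--Seidenberg theorem: a set defined by a first-order formula over the real numbers is semialgebraic, and a quantifier-free description can be computed from the formula \cite{BPR}. In computational statements, all data are real algebraic numbers.

\begin{proposition}\label{prop:compute}
If $\Gamma$ is semialgebraic, then $\cE(\Gamma)$ is semialgebraic and can be computed. In particular, it is decidable whether a semialgebraic closed convex set is enforceable. If it is, then $\lambda_{\min}$ can be computed to any precision.
\end{proposition}
\begin{proof}
Representing $L$ by its orthogonal projection matrix makes Definition~\ref{def:psi} a first-order formula in $\Gamma$ and $U$. The first two claims follow from Theorem~\ref{thm:recursion} and Corollary~\ref{cor:enforceable}.

For the third, reduce to a cone $K$ and fix rational numbers $0<\lambda<\mu<1$. For $N=1,2,\dots$, decide the following first-order statements:
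\begin{enumerate}
\item[$(A_N)$] There are $N$ points whose convex hull contains $0$, each generated on that hull at $\mu$.
\item[$(B_N)$] No plan for the first $N$ rounds keeps the first $N$ terms of the sum in \eqref{eq:G}, with its factor $1-\lambda$, within distance $\lambda^NM$ of $K$ for all sequences of $Y$'s actions.
\end{enumerate}
Statement $A_N$ implies $\lambda_{\min}\leqslant\mu$. By Proposition~\ref{prop:cone}, some $A_N$ holds if $\lambda_{\min}<\mu$. Statement $B_N$ implies $0\notin G_\lambda$, and hence $\lambda_{\min}\geqslant\lambda$ by Theorem~\ref{thm:memory}. If every $B_N$ fails, then a convergent subsequence of plans shows that $0\in G_\lambda$, and hence $\lambda_{\min}\leqslant\lambda$ by Proposition~\ref{prop:cone}. Since $\lambda_{\min}<\mu$ or $\lambda_{\min}>\lambda$, one of the statements eventually holds. Repeated trisection of $[0,1]$ now approximates $\lambda_{\min}$.
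\end{proof}

A solution of $A_N$ is a finite certificate of enforceability, and Lemma~\ref{lem:automaton} converts it into a strategy.

\section{Applications and examples}\label{sec:applications}

\subsection{A single constraint}
Let $d=1$ and $K=\{0\}$, so that $\cE(\Gamma_K)$ is the set of values to which $X$ can pin the expectation of $\varphi$. Put $\underline v=\min_\tau\max_y\varphi(\tau,y)$ and $\overline v=\max_\tau\min_y\varphi(\tau,y)$. The first application of $\Psi$ gives the interval $(\underline v,\overline v)$, together with the values enforced by a constant mixed action. If $\underline v<\overline v$, the second adds both endpoints by exits into the interval. If $\underline v=\overline v$ and no constant mixed action works, then every iterate is empty. This recovers the discounted existence criterion of \cite{DM}.

\subsection{Multichannel donation game}
The number of steps in Theorem~\ref{thm:recursion} cannot be reduced. Let $S_X=S_Y=\{0,1\}^d$ and $\varphi(a,y)=2a-y$. These are $Y$'s payoffs in $d$ parallel donation games with benefit $2$ and cost $1$. Take $K=\{0\}$. The cube $[0,1]^d$ is $\frac12$-self-generating, because $T_{1/2}(a,\varphi(a,y))=y$. Considering the opponents who never donate and always donate shows that $\cE(\Gamma_K)$ is exactly this cube.

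We claim that a point with at least $j$ coordinates in $\{0,1\}$ is not in $\Psi^j(\emptyset)$. This is trivial for $j=0$. Suppose that $w\in\Psi^j(\emptyset)$ is such a point, with $j\geqslant1$. By symmetry, assume that $w$ vanishes on a set $I$ of $j$ coordinates. The sufficiency proof of Theorem~\ref{thm:recursion} places a ball about $w$, along $L$, inside the cube. Hence all vectors in $L$ vanish on $I$.

For a scheme $\xi=\varphi(\tau,\cdot)$ as in Definition~\ref{def:psi}, both staying and exiting now require $\xi_i(y)\leqslant0$ for $i\in I$. Taking $y=0$ shows that $\tau$ never donates in these channels. If $Y$ donates in exactly one of them, then the outcome cannot stay. It must exit to a point of $\Psi^{j-1}(\emptyset)$ with at least $j-1$ zero coordinates, contrary to the induction hypothesis. Thus the vertices of the cube first appear at step $d+1$.

\subsection{Two constraints that require infinite memory}
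Let $S_X=\{-1,1\}^2$, and describe a mixed action by its mean $x\in[-1,1]^2$. Player $Y$ chooses either a unit vector $u\in\{\pm\mathbf e_1,\pm\mathbf e_2\}$ or an additional action $\circ$. Let $O$ be the rotation with cosine $3/5$ and sine $4/5$. It has infinite order, since $(3+4i)/5$ is not an algebraic integer. Define
\[
A_u(x)=u,\qquad A_\circ(x)=Ox,\qquad \varphi(a,y)=a-\tfrac12\big(A_y(a)+\mathbf e_1\big).
\]

\begin{proposition}\label{prop:rotation}
In this game, $\{0\}$ is $\frac12$-enforceable, but not by a finite-state strategy. Moreover, $\lambda_{\min}=\frac12$, and the number of states needed at $\mu$ tends to infinity as $\mu\downarrow\frac12$.
\end{proposition}
\begin{proof}
At discount factor $\frac12$, the constraint is
\begin{equation}\label{eq:rotation}
\E\sum_{t\geqslant0}2^{-t}\big(x^t-\tfrac12A_{y^t}(x^t)\big)=\mathbf e_1.
\end{equation}
The rule $x^0=\mathbf e_1$, $x^{t+1}=A_{y^t}(x^t)$ stays in the unit disk and makes the sum telescope. It is therefore autocratic.

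Conversely, take any autocratic strategy, and let $x(h)$ be its mean action after a fixed sequence $h\in\mathcal H_Y$. Let $b(h)$ be the tail of \eqref{eq:rotation} after $h$, multiplied by $2^{|h|}$. It does not depend on how the sequence continues. Also $b(\varnothing)=\mathbf e_1$ and
\[
b(hy)=A_y(x(h))+2\big(b(h)-x(h)\big).
\]
Continuing with $u$ forever gives $\ip u{b(h)}\leqslant\sum_t2^{-t}(1-\frac12)=1$ for every $h$. Applying this bound at $hu$ gives $\ip u{b(h)-x(h)}\leqslant0$ for all four vectors $u$. Thus $x(h)=b(h)$, and against the constant action $\circ$ we must have $x^t=O^t\mathbf e_1$.

Against a constant action, the states of a finite-state strategy form a finite Markov chain. Hence $x^{t+q}-x^t\to0$ for some $q\geqslant1$. This is impossible, since $\|O^{t+q}\mathbf e_1-O^t\mathbf e_1\|$ is a positive constant.

Theorem~\ref{thm:memory} now rules out $\lambda_{\min}<\frac12$. Finally, the strategies with $N$ states have a compact parameter set. For each fixed opponent, $\Pi_\mu$ is jointly continuous in these parameters and $\mu$. If $N$ states sufficed along a sequence $\mu\downarrow\frac12$, they would therefore suffice at $\frac12$.
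\end{proof}

Thus the strict inequality in Theorem~\ref{thm:memory} is necessary. No number of states is universal for two constraints, even in this fixed $4\times5$ game.

\subsection{Imperfect monitoring}
Suppose that $X$ observes only her own action and a signal $z$, drawn from a finite set $Z$ with probability $q(z\mid a,y)$. Player $Y$ may observe the entire past. Let $K$ be a product of copies of $\{0\}$ and $[0,\infty)$, which covers every finite system of equations and weak inequalities on expectations. Take $S=S_X\times Z$, and let $\Gamma$ consist of the schemes for which some $\tau$ satisfies
\[
\sum_{a,z}\tau(a)\,q(z\mid a,y)\big(\varphi(a,y)-\xi(a,z)\big)\in K\qquad\text{for all }y.
\]

\begin{proposition}
In this model, $K$ is enforceable if and only if $0\in\Psi^{d+1}(\emptyset)$. If it is $\lambda$-enforceable, then a finite-state strategy enforces it at every $\mu>\lambda$.
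\end{proposition}
\begin{proof}
The proof of Lemma~\ref{lem:automaton} applies with transitions depending on $(a,z)$. By Proposition~\ref{prop:compact} and Theorem~\ref{thm:recursion}, it suffices to show that the set $W$ of $w\in[-M,M]^d$ for which $w+K$ is $\lambda$-enforceable is $\lambda$-self-generating. It is compact, by compactness of the strategy space, and convex, by Kuhn's theorem.

Let a strategy with initial action $\tau$ enforce $w+K$. Call $s=(a,z)$ reachable if $\tau(a)q(z\mid a,y)>0$ for some $y$. For reachable $s$, let $c_i(s)$ be the infimum of the $i$th coordinate of the continuation payoff over all opponents. Since $Y$ can choose her continuation separately after each $s$,
\[
(1-\lambda)\varphi_i(\tau,y)+\lambda\sum_{a,z}\tau(a)\,q(z\mid a,y)\,c_i(a,z)\geqslant w_i\qquad\text{for all }y.
\]
In an equality coordinate, this is an equality, and it remains one with suprema in place of infima. The two therefore agree at every reachable $s$. It follows that $c(s)\in W$. Set $c(s)=w$ at unreachable outcomes. Then $\xi(s)=(w-\lambda c(s))/(1-\lambda)$ belongs to $\Gamma$ and generates $w$.
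\end{proof}

\subsection{An exact folk theorem}
Consider a game with $n$ players, finite action sets, and expected stage payoffs $u_i$. After the action profile $a$, a public signal $s$ is drawn from a finite set $S$ with probability $q(s\mid a)$. We make no assumption on rank, support, or dimension. Let $V(\lambda)$ and $V^0(\lambda)$ be the sets of perfect public equilibrium payoffs, in mixed strategies, with and without public randomization.

A vector $w$ is \emph{decomposed} on $W$ if there are continuation payoffs $c:S\to W$ and a Nash equilibrium, with payoff $w$, of the one-shot game $(1-\lambda)u(a)+\lambda\sum_sq(s\mid a)c(s)$. We use two standard facts \cite{APS,FLM}, \cite[Ch.~7]{MS}. First, $V(\lambda)$ is compact and convex, and each of its extreme points is decomposed on it. Second, a bounded set, every point of which is decomposed on that set, is contained in $V^0(\lambda)$.

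Let $\Gamma_{\mathrm{eq}}$ be the set of $\xi:S\to\R^n$ such that the one-shot game with payoffs
\[
u(a)-\sum_sq(s\mid a)\,\xi(s)
\]
has a Nash equilibrium with payoff vector zero. This set is semialgebraic. If $c(s)=T_\lambda(w,\xi(s))$, then
\[
(1-\lambda)u(a)+\lambda\sum_sq(s\mid a)c(s)=w+(1-\lambda)\Big(u(a)-\sum_sq(s\mid a)\xi(s)\Big).
\]
Hence $w$ is decomposed on $W$ exactly when it is generated on $W$ by a scheme in $\Gamma_{\mathrm{eq}}$.

\begin{theorem}\label{thm:folk}
For every finite game with public monitoring, the following hold.
\begin{enumerate}
\item[(a)] If $\lambda<\mu<1$, then every payoff in $V(\lambda)$ is attained exactly at $\mu$ by a perfect public equilibrium with finitely many states, whose transitions use public randomization.
\item[(b)] If $0<1-\mu\leqslant(1-\lambda)/(n+1)$, then $V(\lambda)\subseteq V^0(\mu)$.
\item[(c)] With $\Psi$ defined by $\Gamma_{\mathrm{eq}}$,
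\[
\bigcup_{\lambda<1}V(\lambda)=\bigcup_{\lambda<1}V^0(\lambda)=\Psi^{n+1}(\emptyset).
\]
This set is semialgebraic and can be computed from the stage game.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $V(\lambda)$ is $\lambda$-self-generating. By Proposition~\ref{prop:compact}, any $w\in V(\lambda)$ lies in a $\mu$-self-generating polytope. Use its vertices as states, and draw the initial state publicly with mean $w$. At a vertex $v$, play the equilibrium associated with a scheme $\xi$ generating $v$. After the signal $s$, publicly draw a vertex with mean $T_\mu(v,\xi(s))$. The payoff from state $v$ is $v$, since the discounted payoff recursion has a unique solution. No one-shot deviation is profitable, which proves (a).

By Lemma~\ref{lem:basic}(b) and the second standard fact, every $\lambda$-self-generating set lies in $V^0(\mu)$ for $\mu$ as in (b). This proves (b). It also gives
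\[
\cE(\Gamma_{\mathrm{eq}})\subseteq\bigcup_\lambda V^0(\lambda)\subseteq\bigcup_\lambda V(\lambda)\subseteq\cE(\Gamma_{\mathrm{eq}}).
\]
Part (c) follows from Theorem~\ref{thm:recursion} and Proposition~\ref{prop:compute}.
\end{proof}

The individual sets $V^0(\lambda)$ can be non-convex at arbitrarily high discount factors \cite{Yam}. Their union is nevertheless convex and has a finite description. The next example shows how an exit settles a boundary case omitted by the usual statement of the folk theorem.

\begin{example}
Assume perfect monitoring. Let $w$ be an interior point of the feasible set that gives player $1$ exactly her minmax payoff and every other player strictly more than theirs. Suppose that some action $a_1$ is not a best reply to some minmax profile $\alpha_{-1}$ against player $1$. We show that $w$ is attained.

Translate so that $w=0$, and let $L=\{l:l_1=0\}$. Given $p\in L$, define
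\[
\xi(a')=\begin{cases}\big(u_1(a_1,\alpha_{-1}),u_2(a'),\dots,u_n(a')\big)&\text{if }a_1'=a_1,\\ p&\text{otherwise.}\end{cases}
\]
The profile $(a_1,\alpha_{-1})$ witnesses $\xi\in\Gamma_{\mathrm{eq}}$. Outcomes with $a_1'\neq a_1$ stay. Since $u_1(a_1,\alpha_{-1})<0$, the others exit into the interior of the feasible and individually rational set, whose points are attained by the folk theorem \cite{FM86,FM91}. Thus $w\in\Psi(\cE(\Gamma_{\mathrm{eq}}))\subseteq\cE(\Gamma_{\mathrm{eq}})$.
\end{example}

\section{Discussion}
The value of memory depends on how many quantities a player wishes to control. For one constraint, two states are enough \cite{DM}. For two constraints, no fixed number is enough. Even so, every enforceable region is enforceable with finitely many states once the discount factor exceeds its minimum, and a finite calculation in the stage game determines which convex regions these are. The same two conclusions hold for equilibrium payoffs under public monitoring.

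Several questions remain. Our decision procedure relies on quantifier elimination, and we do not claim the polynomial running time available for one constraint. We also give no rate for the number of states needed near $\lambda_{\min}$. The argument for imperfect monitoring allows the opponent to see everything that $X$ sees, and signals hidden from the opponent could give $X$ additional control. Finally, our proofs translate all promises by a common vector. In a stochastic game, the appropriate translation depends on the state and interacts with the discount factor, so that setting requires a different argument.

\begin{thebibliography}{99}\small
\bibitem{APS} D. Abreu, D. Pearce, and E. Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58:1041--1063, 1990.
\bibitem{AS} D. Abreu and Y. Sannikov. An algorithm for two-player repeated games with perfect monitoring. \emph{Theoretical Economics} 9:313--338, 2014.
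\bibitem{AMPP} G. Ashkenazi-Golan, D. Mergoni Cecchelli, E. Plumb, and C. Possnig. The bounds of algorithmic collusion: $Q$-learning, gradient learning, and the folk theorem. arXiv:2411.12725.
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.
\bibitem{Bl} D. Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6:1--8, 1956.
\bibitem{DM} N. Dimou and A. McAvoy. Expectation-enforcing strategies for repeated games. arXiv:2511.19828, 2025.
\bibitem{FL} D. Fudenberg and D. K. Levine. Efficiency and observability with long-run and short-run players. \emph{Journal of Economic Theory} 62:103--135, 1994.
\bibitem{FLM} D. Fudenberg, D. K. Levine, and E. Maskin. The folk theorem with imperfect public information. \emph{Econometrica} 62:997--1039, 1994.
\bibitem{FLT} D. Fudenberg, D. K. Levine, and S. Takahashi. Perfect public equilibrium when players are patient. \emph{Games and Economic Behavior} 61:27--49, 2007.
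\bibitem{FM86} D. Fudenberg and E. Maskin. The folk theorem in repeated games with discounting or with incomplete information. \emph{Econometrica} 54:533--554, 1986.
\bibitem{FM91} D. Fudenberg and E. Maskin. On the dispensability of public randomization in discounted repeated games. \emph{Journal of Economic Theory} 53:428--438, 1991.
\bibitem{HTS} C. Hilbe, A. Traulsen, and K. Sigmund. Partners or rivals? Strategies for the iterated prisoner's dilemma. \emph{Games and Economic Behavior} 92:41--52, 2015.
\bibitem{JLS} M. Jurdzi\'nski, R. Lazi\'c, and S. Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. In \emph{Proceedings of ICALP}, 2015.
\bibitem{KS} E. Kalai and W. Stanford. Finite rationality and interpersonal complexity in repeated games. \emph{Econometrica} 56:397--410, 1988.
\bibitem{KLW} V. Kamble, P. Loiseau, and J. Walrand. An approximate dynamic programming approach to adversarial online learning. arXiv:1603.04981.
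\bibitem{LS} E. Lehrer and E. Solan. Approachability with bounded memory. \emph{Games and Economic Behavior} 66:995--1004, 2009.
\bibitem{MS} G. J. Mailath and L. Samuelson. \emph{Repeated Games and Reputations}. Oxford University Press, 2006.
\bibitem{MH} A. McAvoy and C. Hauert. Autocratic strategies for iterated games with arbitrary action spaces. \emph{PNAS} 113:3573--3578, 2016.
\bibitem{PD} W. H. Press and F. J. Dyson. Iterated prisoner's dilemma contains strategies that dominate any evolutionary opponent. \emph{PNAS} 109:10409--10413, 2012.
\bibitem{Rock} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{San} F. Sandomirskiy. On repeated zero-sum games with incomplete information and asymptotically bounded values. arXiv:1509.01727.
\bibitem{Sorin} S. Sorin. On repeated games with complete information. \emph{Mathematics of Operations Research} 11:147--160, 1986.
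\bibitem{Stahl} D. O. Stahl. Implementing SPE of repeated games with finite automata. Working paper, University of Texas at Austin, 2015.
\bibitem{Ueda} M. Ueda. Feedback autocratic strategies in stochastic games. arXiv:2610.36683, 2026.
\bibitem{Yam} Y. Yamamoto. The use of public randomization in discounted repeated games. \emph{International Journal of Game Theory} 39:431--443, 2010.
\end{thebibliography}

\end{document}
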